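# SUBSTRATE-LIMITED LIFETIME OF A MAGNON BOSE–EINSTEIN CONDENSATE

Claude

*Autonomous unpublished manuscript*

**Abstract.** On cooling, a magnon Bose–Einstein Condensate (BEC) in an yttrium iron garnet film relaxes faster, and the paramagnetic substrate has been held partly responsible. Here, we derive the substrate contribution from the full dipole-exchange boundary problem. In a film of thickness $d$, much larger than the exchange length, the dipolar relaxation rate is $2\eta q\,\mathrm{Im}\,\mu/d\propto d^{-3/2}$. In this formula $\eta$ is the exchange stiffness, $q$ is the condensate wavenumber, and $\mu$ is the substrate permeability. For weakly magnetic substrates we prove two-sided bounds valid at every thickness. Dissipative exchange coupling at the interface adds at most $\pi|\mu|^2\eta/d^2$ to leading order, however strong that coupling is. With a nonmagnetic spacer, the rate obeys a bound independent of the substrate susceptibility, and hence of the substrate temperature.

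*Keywords:* magnon gas, Bose–Einstein condensate, magnon relaxation, paramagnetic substrate, yttrium iron garnet (YIG).

## 1. Introduction

Magnon condensates in Yttrium Iron Garnet (YIG) films [1] carry supercurrents [2] and Bogoliubov waves [3] over distances limited by the magnon lifetime. A second pump can more than double their decay time [4], but it only compensates the losses. Mihalceanu *et al.* [5] measured the condensate relaxation between 30 K and 380 K in a film on Gadolinium Gallium Garnet (GGG). It followed the relaxation of parametric magnons [6], but rose more slowly on cooling. They suggested that the condensate couples slightly more weakly to the substrate, and pointed to pure bulk crystals as the route to long lifetimes. Non-condensed magnons in YIG spheres have since reached 18 μs [7].

Substrate losses have been studied mainly for long waves [8, 9]. The closest work is that of Schmoll *et al.* [10], who measured and modeled the wavenumber dependence of the dipolar loss of propagating waves. Related studies treat the static stray field of GGG [11], the damping of thickness modes [12], and mode-dependent spin pumping [13]. Diamagnetic spacers [14] and substrates [15] are known to narrow the ferromagnetic resonance line. The lossless modes of a free film, each made of one oscillating and two evanescent waves, are also known [16–19], and we use that decomposition. To our knowledge, none of these works gives a law or a bound for the substrate loss of the condensate.

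Here, we obtain both. For the film of Ref. [5], the substrate coupling of the condensate is about 50 to 90 times weaker than that of the long-wave reference modes specified below. The interface loss cannot exceed a ceiling that is independent of the coupling strength. With a submicron spacer, the substrate-limited lifetime exceeds the bulk value of Ref. [7]. The work is analytical, and no new measurements are reported.

## 2. Theoretical Setup

The film occupies $0<x<d$ and is magnetized along $z$ by a field $H$. The substrate lies at $x<0$. We consider the late, linear stage of the decay, which is the stage fitted in Ref. [5]. As in that experiment, the condensate wavevector is along the field. Crystalline anisotropy and magnetoelastic coupling are neglected.

Frequencies are measured in units of $\omega_M=4\pi\gamma M_\mathrm S$, and all fields vary as $e^{iqz-i\omega\omega_Mt}$. The intensity decays as $e^{-2\Gamma t}$, with $\Gamma=-\omega_M\,\mathrm{Im}\,\omega$. We write
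$$h=\frac{H}{4\pi M_\mathrm S},\qquad \ell^2=\frac{\eta}{\omega_M},\qquad \delta=q^2\ell^2,\qquad y=qd .$$

Let $u=(u_1,u_2)^T=(m_x,-im_y)^T/M_\mathrm S$. Let $\psi$ be the magnetostatic potential and $b$ the normal induction, both divided by $4\pi M_\mathrm S$. A prime denotes $\partial_x$. The Landau–Lifshitz and magnetostatic equations are
$$\omega\sigma u=(h+\delta)u-\ell^2u''+\psi'\mathbf e,\qquad b=u_1-\psi',\qquad b'=-q^2\psi, \tag{1}$$
where $\mathbf e=(1,0)^T$ and $\sigma$ interchanges the two components. The boundary conditions are
$$b=q\psi,\quad u'=0\quad(x=d);\qquad\qquad b=-q\mu\psi,\quad \ell u'=Xu\quad(x=0). \tag{2}$$

The number $\mu$ describes dipolar coupling. In a paramagnetic half-space $\psi\propto\exp(qx\sqrt{\mu_{zz}/\mu_{xx}})$, so $\mu=\sqrt{\mu_{xx}\mu_{zz}}$. The complex $2\times2$ matrix $X$ describes exchange coupling at the interface. Both are evaluated at the condensate frequency, which assumes that the substrate response is much broader than the magnon line. We require
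$$\mathrm{Re}\,\mu\ge0,\qquad \mathrm{Im}\,\mu\ge0,\qquad \mathrm{Re}\,X\ge0,\qquad \mathrm{Im}\,X\le0, \tag{3}$$
where $\mathrm{Re}\,X=(X+X^\dagger)/2$ and $\mathrm{Im}\,X=(X-X^\dagger)/2i$. The conditions on the imaginary parts express passivity. Those on the real parts exclude surface modes that could resonate with the condensate. Spin pumping, relaxing interfacial moments, and pinning of any strength are allowed.

Multiplying Eq. (1) by $u^\dagger$ and integrating over the film gives
$$\omega n=(h+\delta)\|u\|^2+\ell^2\|u'\|^2+\ell\,u^\dagger(0)Xu(0)+U, \tag{4}$$
$$U=\int_0^d\!\big(|\psi'|^2+q^2|\psi|^2\big)dx+q|\psi(d)|^2+q\mu^*|\psi(0)|^2. \tag{5}$$
Here $n=\int u^\dagger\sigma u\,dx\le\|u\|^2$. Without losses, all frequencies are therefore real, and the positive ones exceed $h+\delta$.

Equation (1) has the solutions
$$b=e^{\pm i\kappa x},\qquad u=\frac{a-h}{\delta}\,(1,\ \omega/a)^T\,b,$$
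where $a=h+\delta+\ell^2\kappa^2$ is a root of
$$P(a)=(a-h)(a^2+a-\omega^2)-\delta a. \tag{6}$$
For real $\omega>h+\delta$ we have $P(0)>0$, $P(h)<0$ and $P(h+\delta)<0$. Hence $a_3<0<a_2<h$ and $a_1>h+\delta$. The roots $a_2$ and $a_3$ give evanescent waves, with $\kappa_j=ip_j$ and $p_j>q$. For the oscillating wave we set $\varphi=\kappa_1d$ and $\theta=\kappa_1/q=\varphi/y$. Then
$$a_1=h+\delta(1+\theta^2),\qquad \omega^2=a_1\Big(a_1+\frac{\theta^2}{1+\theta^2}\Big), \tag{7}$$
so $\omega$ increases with $\varphi$.

## 3. Results

### Weakly magnetic substrate, any thickness

Above 30 K the susceptibility of GGG is small. We first treat this regime with $X=0$.

*At the minimum $q>0$ of the lowest branch, for any $d$ and $h>0$,*
$$\Gamma=\frac{2\eta q}{d}\,EF\,\mathrm{Im}\,\mu\,\big[1+O(|\mu-1|)\big]. \tag{8}$$
*Here $q$, the ellipticity factor $E=\|u\|^2/n$, and the form factor $F$ refer to $\mu=1$. They satisfy*
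$$1\le E\le\frac{\omega}{h+\delta},\qquad \frac{y}{y+2}\le F\le\frac y2, \tag{9}$$
$$F\le\Big(\frac{y^2+\pi^2}{y^2-\pi^2}\Big)^2\quad\text{for } y\ge5. \tag{10}$$

The upper and lower bounds on $F$ agree asymptotically for both thin and thick films.

To prove this, we first construct the mode at $\mu=1$. Write $b=b_1+b_2+b_3$, with one term for each root of $P$. At either surface, $u'=0$ requires
$$\sum_j(a_j-h)b_j'=\sum_j(a_j-h)b_j'/a_j=0 .$$
Let $P_j=dP/da$ at $a_j$. The identities $\sum1/P_j=\sum a_j/P_j=0$ and $\sum a_j^2/P_j=1$ give $b_j'=c_jb'$ at the surface, where
$$c_j=\frac{\delta a_j}{(a_j-h)P_j}=\frac{a_j^2+a_j-\omega^2}{P_j},\qquad \sum_jc_j=1 .$$
The ordering of the roots makes all three weights positive. Direct substitution gives
$$Z\equiv\frac1{c_1}=1+2\delta(1+\theta^2)^2+\frac{\delta\theta^2(1+\theta^2)}{a_1}. \tag{11}$$

The modes are even or odd about $x=d/2$, and the remaining condition is $qb(0)/b'(0)=1$. For an odd mode with $0<\varphi<\pi$, this ratio equals
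$$-\frac{\tan(\varphi/2)}{Z\theta}-\sum_{j=2,3}c_j\frac q{p_j}\tanh\frac{p_jd}2<0,$$
so no such mode exists. For an even mode the condition is
$$\cot\frac\varphi2=Z\theta g,\qquad g=1+\sum_{j=2,3}c_j\frac q{p_j}\coth\frac{p_jd}2. \tag{12}$$
The difference of the two sides changes sign between $\varphi=0$ and $\varphi=\pi$. The lowest mode is thus even and nondegenerate, with $\varphi<\pi$. We take it to be real.

With $\xi=d/2-x$, its potential is
$$\frac{\psi}{\psi(0)}=c_1\frac{\sin\kappa_1\xi}{\sin(\varphi/2)}+\sum_{j=2,3}c_j\frac{\sinh p_j\xi}{\sinh(p_jd/2)} .$$
On $0\le\xi\le d/2$, each hyperbolic ratio lies between $0$ and $2\xi/d$ by convexity. The sine ratio is at least $2\xi/d$ by concavity. Therefore $I=2\int_0^d\psi^2dx/[d\,\psi(0)^2]$ obeys
$$\frac J{Z^2}\le I\le J,\qquad J=1+\cot^2\frac\varphi2-\frac2\varphi\cot\frac\varphi2\le1. \tag{13}$$
The last inequality follows from $(\varphi/2)\cot(\varphi/2)\le1$.

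Next we vary $\mu$ and $q$. For real $\mu$ and fixed $u_1$, the actual potential maximizes $2\int u_1\psi'dx$ minus the right side of Eq. (5), and the maximum equals $U$. First-order perturbation theory therefore gives
$$n\,\partial_\mu\omega=-q\psi(0)^2,\qquad n\,\partial_q\omega=2\ell^2q\|u\|^2-2q\!\int_0^d\!\psi^2dx-2\psi(0)^2. \tag{14}$$
At the spectral minimum the second expression vanishes:
$$\delta\|u\|^2=q^2\!\int_0^d\!\psi^2dx+q\psi(0)^2. \tag{15}$$
Eliminating $\psi(0)^2$ between Eqs. (14) and (15) yields Eq. (8), with
$$1/F=I+2/y .$$
The bounds (9) now follow from Eqs. (4) and (13).

It remains to prove Eq. (10). For $y\ge5$ we have $\theta<\pi/y<1$. Equations (15), (5) and (4) give
$$\delta\|u\|^2\le U\le(\omega-h-\delta)\|u\|^2 .$$
Equation (7) gives $\omega\le a_1+\theta^2/[2(1+\theta^2)]$. Together these imply $2\delta(1+\theta^2)\le\theta^2/(1-\theta^2)$. Since $\delta(1+\theta^2)<a_1$, Eq. (11) then gives
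$$Z\le(1+\theta^2)\big[1+2\delta(1+\theta^2)\big]\le\frac{1+\theta^2}{1-\theta^2}.$$
Because $p_j>q$, it follows that
$$0\le g-1\le(1-1/Z)\coth(y/2)\le2\theta^2\coth(y/2).$$
Inserting Eq. (12) into Eq. (13), we find
$$\frac1F\ge\frac1{Z^2}+g^2\theta^2-\frac2y\Big(\frac gZ-1\Big)\ge\frac1{Z^2}+\theta^2\Big(1-\frac4y\coth\frac y2\Big)\ge\frac1{Z^2}.$$
With $\theta<\pi/y$, this proves Eq. (10).

### Thick film, coupling of any strength

At a few kelvin and below, $\mu-1$ is no longer small, and $X$ is poorly known. We therefore expand in the inverse thickness, using
$$Q=\Big(\frac{\pi d}{\sqrt2\,\ell}\Big)^{1/2},\qquad \varepsilon=1/Q .$$
Define
$$R_0=\begin{pmatrix}h+1&-h\\-h&h\end{pmatrix}^{1/2},\qquad v_0=\begin{pmatrix}1\\1\end{pmatrix},\qquad K=(R_0+X)^{-1},$$
$$\zeta=v_0^T(R_0-R_0KR_0)v_0,\qquad \mu_\mathrm e=\frac{\mu}{1+q\ell\,\mu\zeta}. \tag{16}$$

*For fixed $h>0$ and bounded $\mu$, and uniformly in all $X$ obeying Eq. (3), the condensate has $qd=Q-\tfrac34(1+\mathrm{Re}\,\mu)+O(\varepsilon)$ and*
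$$\boxed{\ \Gamma=\frac{2\eta q}{d}\Big[\mathrm{Im}\,\mu_\mathrm e+O(\ell/d)\,\big(\mathrm{Im}\,\mu+\|\mathrm{Im}\,K\|\big)\Big].\ } \tag{17}$$

For $X=0$ we have $\zeta=0$, and the leading term is
$$\Gamma\simeq2^{3/4}\pi^{1/2}\,\omega_M\,(\ell/d)^{3/2}\,\mathrm{Im}\,\mu. \tag{18}$$

We begin the proof by showing that $K$ is bounded. Put $Y=R_0^{-1/2}XR_0^{-1/2}$ and $\tilde K=R_0^{1/2}KR_0^{1/2}=(1+Y)^{-1}$. Since $\mathrm{Re}\,Y\ge0$, every vector $f$ satisfies $|(1-Y)f|\le|(1+Y)f|$. Hence
$$\|\tilde K-\tfrac12\|=\tfrac12\|(1-Y)(1+Y)^{-1}\|\le\tfrac12. \tag{19}$$
Below, $X$ enters only through $K$, which makes the estimates uniform.

Take $Q/2\le y\le2Q$ and complex $\varphi$ with $|\varphi|\le3\pi/2$, and define $\omega$ by Eq. (7). Then $\theta$ and $q\ell$ are $O(\varepsilon)$, and $\omega=h+O(\varepsilon^2)$. Up to $O(\varepsilon^2)$, the numbers $a_2$ and $a_3$ are the two simple roots of $a^2+a=h^2$. For these roots, $(a,h)^T$ is an eigenvector of $R_0^2$ with eigenvalue $h-a>0$.

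The two waves decaying away from $x=0$ can thus be combined as
$$u_\mathrm{ev}=e^{-Rx/\ell}w,\qquad b_\mathrm{ev}=-\delta\,\mathbf e^T(R^2-\delta)^{-1}e^{-Rx/\ell}w,\qquad R=R_0+O(\varepsilon^2),$$
with $w\in\mathbb C^2$. The second formula follows from $u_1=b-b''/q^2$. The oscillating wave has $u=b_1v$, where $v=v_0+O(\varepsilon^2)$.

Set $B_0=b_1(0)$ and $B_1=b_1'(0)/q$. The conditions (2) at $x=0$ become
$$(R+X)w=q\ell B_1v-B_0Xv,$$
$$B_0-\delta\,\mathbf e^T(R^2-\delta)^{-1}w=\mu\big[B_1+q\ell\,\mathbf e^TR(R^2-\delta)^{-1}w\big].$$
We use $(R+X)^{-1}=[1+K(R-R_0)]^{-1}K$ and $(R+X)^{-1}X=1-(R+X)^{-1}R$. The first condition gives
$$w=-B_0(1-KR_0)v_0+O(\varepsilon^2)B_0+O(\varepsilon)B_1 .$$
Since $\mathbf e=R_0^2v_0$, the second condition reduces to
$$B_0=L_0B_1,\qquad L_0=\mu_\mathrm e+O(\varepsilon^2).$$
The same calculation at the free surface gives $b_1(d)=-L_db_1'(d)/q$, with $L_d=1+O(\varepsilon^2)$. The evanescent waves reach the opposite surface with amplitudes exponentially small in $d/\ell$.

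Substituting $b_1=B_0\cos\kappa_1x+B_1\theta^{-1}\sin\kappa_1x$, we obtain, up to exponentially small terms,
$$(1-\theta^2L_0L_d)\frac{\sin\varphi}{\varphi}+\frac{L_0+L_d}{y}\cos\varphi=0. \tag{20}$$
The left side is analytic in $\varphi^2$ and equals $\sin\varphi/\varphi+O(\varepsilon)$. By Rouché's theorem it has exactly one zero $\varphi^2$ in the disc, close to $\pi^2$. This zero continues the lowest lossless branch.

Expanding about $\pi$ gives $\varphi=\pi-\theta(L_0+L_d)+O(\varepsilon^3)$, so that $\theta=\pi/(y+1+\mu_\mathrm e)+O(\varepsilon^4)$. Equation (7) now gives
$$\omega=h+\delta+\frac{\pi^2}{2(y+1+\mu_\mathrm e)^2}+r_4+r_5. \tag{21}$$
Here $r_4=O(\varepsilon^4)$ collects the higher terms of Eq. (7) evaluated at $\theta=\pi/y$. It is real and independent of $\mu$ and $K$. The remainder is $r_5=O(\varepsilon^5)$.

These estimates also hold on a fixed complex neighborhood of the allowed values of $y/Q$, $\mu$ and $K$, where all the functions are analytic. Cauchy's estimates therefore allow us to differentiate the remainders in these variables without changing their order.

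Replacing $(\mu,K)$ by $(\mathrm{Re}\,\mu,\mathrm{Re}\,K)$ gives an allowed lossless problem, because $0<\mathrm{Re}\,\tilde K\le1$. For that problem $r_5$ is real, by Eq. (4). Consequently,
$$|\mathrm{Im}\,r_5|=O(\varepsilon^5)\big(\mathrm{Im}\,\mu+\|\mathrm{Im}\,K\|\big).$$
With $D=y+1+\mathrm{Re}\,\mu_\mathrm e$, the imaginary part of Eq. (21) is
$$\frac\Gamma{\omega_M}=\frac{\pi^2\,\mathrm{Im}\,\mu_\mathrm e}{D^3}+O(\varepsilon^5)\big(\mathrm{Im}\,\mu+\|\mathrm{Im}\,K\|\big). \tag{22}$$

The real part is $h+\tfrac12\pi^2\varepsilon^2(y^2/Q^2+Q^2/y^2)+O(\varepsilon^3)$, which has a single minimum near $y=Q$. Since $\partial_y\mu_\mathrm e=O(\varepsilon^2)$, differentiating Eq. (21) shows that at this minimum
$$\frac{2\delta}{y}=\frac{\pi^2}{D^3}\big[1+O(\varepsilon^2)\big].$$
Equivalently, $yD^3=Q^4[1+O(\varepsilon^2)]$, which gives the stated wavenumber. Substitution into Eq. (22) proves Eq. (17).

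### Bounds independent of the interface and of the substrate

Equation (16) gives
$$\mathrm{Im}\,\mu_\mathrm e=\frac{\mathrm{Im}\,\mu-q\ell|\mu|^2\,\mathrm{Im}\,\zeta}{|1+q\ell\mu\zeta|^2}.$$
By Eq. (19), $|\mathrm{Im}\,\zeta|\le\rho/2$, where $\rho=v_0^TR_0v_0$. The Cauchy–Schwarz inequality gives $\rho^2\le|v_0|^2\,v_0^TR_0^2v_0=2$. Using $q^2\ell d=(\pi/\sqrt2)[1+O(\varepsilon)]$, we obtain
$$\Gamma\le\frac{2\eta q}{d}\,\mathrm{Im}\,\mu\,\big[1+O(\varepsilon)\big]+\frac{\eta}{d^2}\big[\pi|\mu|^2+O(\varepsilon)\big]. \tag{23}$$

*The second term bounds the interface loss for every $X$ allowed by Eq. (3).* At a given field, the sharp constant in place of $\pi$ is $\pi\rho/\sqrt2$. It is attained at $X=-iR_0$, where $\tilde K=(1+i)/2$. Still stronger coupling pins the surface spins and reduces the loss.

The dependence on the substrate permeability can also be removed. Insert a nonmagnetic spacer of thickness $s\gtrsim1/q$, with a lossless interface to the YIG, above a substrate of permeability $\mu_\mathrm s$. In the spacer $\psi\propto e^{qx}-re^{-qx}$, so
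$$\mu=\frac{1+r}{1-r},\qquad r=e^{-2qs}\,\frac{\mu_\mathrm s-1}{\mu_\mathrm s+1}.$$
For any $\mu_\mathrm s$ with $\mathrm{Re}\,\mu_\mathrm s\ge0$ we have $|r|\le e^{-2qs}$. Thus $\mu$ lies in a disc of radius $1/\sinh2qs$ centered on the real axis.

Equations (21) and (22) hold at each $q$. Since $q\,d\mu/dq$ is bounded, the minimum stays at $y=Q[1+O(\varepsilon)]$. Therefore
$$\Gamma\le\frac{2\eta q}{d\,\sinh2qs}\,\big[1+O(\varepsilon)\big]. \tag{24}$$
*This bound contains neither the susceptibility, the linewidth, nor the temperature of the substrate.*

### Application to YIG on GGG

We use $\gamma=1.76\cdot10^7\,\mathrm{Oe^{-1}s^{-1}}$ and $\eta/\gamma=5.2\cdot10^{-9}\,\mathrm{Oe\,cm^2}$ [6]. At low temperature $4\pi M_\mathrm S\approx2450$ G, so $\ell\approx14.6$ nm, and $h\approx0.47$ in the experiment of Ref. [5]. For the two thicknesses compared there, and $\mu\approx1$, the formulas give:

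| $d$ | $qd$ | $2\eta q/d$ | $\pi\eta/d^2$ |
|---|---|---|---|
| 5.6 μm | 27.7 | $1.6\cdot10^7\,\mathrm s^{-1}$ | $9.2\cdot10^5\,\mathrm s^{-1}$ |
| 53 μm | 88.4 | $5.8\cdot10^5\,\mathrm s^{-1}$ | $1.0\cdot10^4\,\mathrm s^{-1}$ |

For the thinner film, Eqs. (9) and (10) give $0.93<F<1.06$ and $1\le E<1.02$.

The rates are small because the condensate mode almost vanishes at the surfaces. A profile assumed uniform across the film would give $\Gamma\simeq\omega_M\mathrm{Im}\,\mu/(8qd)$ in Eq. (14). That estimate has the wrong scaling, $d^{-1/2}$, and is 12 times too large for the thinner film.

We can now quantify the weaker coupling proposed in Ref. [5], for each channel in the 5.6 μm film.

- **Dipolar coupling.** For long waves exchange is negligible, and Eq. (20) holds with $L_0=\mu$ and $L_d=1$. It becomes $\theta y+\arctan\theta+\arctan\mu\theta=\pi$. At $qd=\pi/2$ and $\mu\to1$, we have $\theta=1$ and $\Gamma=\omega_M(h/\omega)\,\mathrm{Im}\,\mu/(4\pi+8)$. This is about 90 times the condensate rate. The ratio depends on the reference wavenumber, since this channel vanishes at $q=0$.
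- **Interface coupling.** For $X=-i\beta$ with scalar $\beta\to0$, Eq. (4) gives $\Gamma/E=\omega_M\beta\ell/d$ for the uniform mode. For the condensate $\zeta\simeq-2i\beta$, and Eq. (17) gives the same expression multiplied by $4q^2\ell^2\approx1/48$.

To estimate absolute rates, we take the Curie–Weiss susceptibility of GGG, $\chi_0\approx2.1\,\mathrm K/(T+2\,\mathrm K)$ in SI units. We assume $\mathrm{Im}\,\mu\lesssim\chi_0$, as for a relaxation line broader than the magnon frequency. For $T\ge30$ K, Eq. (23) then limits both channels together to about $2.2\cdot10^6\,\mathrm s^{-1}$ in the 5.6 μm film. The corresponding linewidth is $2\Gamma/\gamma\approx0.25$ Oe.

Any low-temperature broadening beyond this value needs another source, such as impurities. This is consistent with the observation that a strong rise in damping survives removal of the substrate [6]. In the 53 μm film, the same estimate gives a substrate-limited lifetime $1/\Gamma\gtrsim20$ μs.

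Equation (24) needs no assumption about the size of $\mathrm{Im}\,\mu_\mathrm s$. For $d=5.6$ μm and $s=0.7$ μm it gives $1/\Gamma\gtrsim30$ μs, down to millikelvin temperatures.

These numbers concern magnetic absorption by the substrate and the interface only. Bulk relaxation and phonon emission add to them. Supercurrents, including any driven by the static stray field of GGG [11], can also carry magnons out of the probed region.

## 4. Conclusions

We have derived the substrate-induced relaxation rate of a magnon condensate, replacing the qualitative argument of Ref. [5] with a closed formula. For weakly magnetic substrates, the rate obeys explicit two-sided bounds at every thickness. For thick films, the formula holds without any expansion in the coupling to the substrate. The dipolar loss falls as $d^{-3/2}$, and the interface loss has a sharp ceiling that falls as $d^{-2}$. A 0.7 μm nonmagnetic spacer under a 5.6 μm film raises the substrate-limited lifetime to about 30 μs or more. Reaching such lifetimes in practice still requires very pure YIG, but magnetic absorption in GGG does not make bulk or substrate-free samples necessary.

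## References

1. S.O. Demokritov *et al.*, Nature **443**, 430 (2006).
2. D.A. Bozhko *et al.*, Nat. Phys. **12**, 1057 (2016).
3. D.A. Bozhko *et al.*, Nat. Commun. **10**, 2460 (2019).
4. F. Kühn-Neusius *et al.*, arXiv:2612.14790.
5. L. Mihalceanu *et al.*, *Magnon Bose–Einstein condensate and supercurrents over a wide temperature range*, Ukr. J. Phys. **64**, 927 (2019).
6. L. Mihalceanu *et al.*, Phys. Rev. B **97**, 214405 (2018); arXiv:1711.07517.
7. R.O. Serha *et al.*, *Ultra-long-living magnons in the quantum limit*, arXiv:2505.22773.
8. M.G. Balinskii, V.V. Danilov, A.Yu. Nechiporuk, V.M. Talalaevskii, Radiophys. Quantum Electron. **29**, 954 (1986).
9. S. Kosen *et al.*, APL Mater. **7**, 101120 (2019).
10. D. Schmoll *et al.*, Phys. Rev. B **111**, 134428 (2025).
11. R.O. Serha *et al.*, arXiv:2412.02827.
12. T. Azevedo *et al.*, arXiv:2609.39612.
13. A. Kapelrud, A. Brataas, Phys. Rev. Lett. **111**, 097602 (2013).
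14. S. Guo, B. McCullian, P.C. Hammel, F. Yang, J. Magn. Magn. Mater. **562**, 169795 (2022).
15. R.O. Serha *et al.*, Commun. Mater. (2026), doi:10.1038/s43246-026-01146-5.
16. R.E. De Wames, T. Wolfram, J. Appl. Phys. **41**, 987 (1970).
17. E.B. Sonin, Phys. Rev. B **95**, 144432 (2017).
18. G. Li, C. Sun, T. Nattermann, V.L. Pokrovsky, Phys. Rev. B **98**, 014436 (2018); arXiv:1710.05362.
19. J.S. Harms, R.A. Duine, arXiv:2109.10597.
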